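\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nat}{\mathcal{N}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\p}{\partial}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\dv}{\operatorname{div}}

\title[Extensions of tensor modules]{Extensions of tensor modules and Schwarzian derivatives in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the first cohomology of the Lie algebra of vector fields of a manifold of dimension $m\geq2$ with coefficients in the differential operators between two arbitrary irreducible tensor bundles, for all density weights. This space contains the obstructions to a natural symbol calculus and classifies the extensions of tensor modules. It was computed by Feigin and Fuchs for $m=1$, and by Lecomte and Ovsienko for symmetric contravariant tensors. We prove that there are no classes of degree greater than three. For $m\geq3$, the classes of degree two and three come from one family of Schwarzian cocycles and from the classes of degree one, by taking adjoints and composing with the de Rham differential. For $m=2$ there is one more family.
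\end{abstract}

\maketitle

\section{Introduction}

A symbol calculus identifies a space of differential operators on a manifold $M$ with a direct sum of spaces of tensor fields. Vector fields act on both sides, and in general no identification respects these actions. The discrepancy is a triangular matrix of operators between tensor fields, whose leading entries are $1$-cocycles. The obstructions to a natural symbol calculus thus lie in the spaces
\begin{equation}\label{H1}
H^1\big(\Vect(M),\D(\V(M),\W(M))\big),
\end{equation}
where $\V(M)$ and $\W(M)$ are the spaces of sections of two irreducible tensor bundles.

The same spaces classify the extensions of $\V(M)$ by $\W(M)$. Their best known element is the cocycle $g\,\p\mapsto g'''dx^2$ on the line, which is the infinitesimal \emph{Schwarzian derivative}.

The corresponding $H^0$ is the space of natural linear operators. It was determined for all bundles by A.~Rudakov, C.-L.~Terng and A.~Kirillov \cite{Rud,Ter,Kir}.

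On the line, the first cohomology is given by the work of B.~Feigin and D.~Fuchs \cite{FF}, see also \cite{BO1}. There are classes of every degree up to six, the last ones at irrational weights.

In higher dimension, the modules of operators acting on densities were compared in \cite{DO,LMT}. P.~Lecomte and V.~Ovsienko introduced the projectively equivariant symbol calculus \cite{LO}, and they computed (\ref{H1}) for symmetric contravariant tensors \cite{LO2}. Schwarzian derivatives acting on such tensors, possibly weighted, were studied in \cite{BO2,Bou}.

The equivariant calculus was extended to arbitrary tensor fields by S.~Hansoul \cite{Han} and by P.~Mathonet and F.~Radoux \cite{MR}, see also \cite{CS,Mic}. These works show that, outside critical situations, the obstructions disappear when $\Vect(\R^m)$ is replaced by $sl(m+1,\R)$. They do not determine the obstructions for the full algebra. To our knowledge, for $m\geq2$ the space (\ref{H1}) has been known only for particular bundles.

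Here we compute it in the generality of \cite{MR}: for every $m\geq2$, every pair of irreducible tensor bundles and all weights, critical or not. The answer is given by theorems \ref{flat} and \ref{main}. It is organized by the \emph{degree} of the pair, which is the order that an affinely invariant operator between the two bundles would have. Apart from the classes obtained by multiplying a natural operator by a scalar cocycle, it reads as follows.
\begin{itemize}
\item In degree one, the classes are the contractions with the Lie derivative of a projective class of connections, together with $d(\dv X)\wedge\omega$ on forms.
\item In degree two, there is a Schwarzian cocycle on the weighted symmetric tensors, there are the cocycles of degree one composed with $d$, and there are their adjoints. For $m\geq3$ this is all. For $m=2$ there is a further family, which seems to be new.
\item In degree three, there are exactly two classes, adjoint to each other.
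\item In higher degree, there are none.
\end{itemize}
We deduce that a map between modules of differential operators which is equivariant up to terms lowering the order by four can be made equivariant. We also show that each non-critical class of positive degree comes from a Schwarzian derivative depending only on a projective class of connections.

The proof does not use the projective calculus, so that critical weights need no separate treatment. We take one matrix coefficient of a cocycle, between highest weight vectors. The cocycle identity then becomes a system of scalar equations indexed by pairs of monomials, whose coefficients are affine in the highest weight. In degree at least three we solve this system in the plane, and show that the plane detects every class. In degree two the system is small enough to be solved in all dimensions.

As in \cite{LO2}, our subject is the first cohomology. The higher cohomology spaces are not treated.

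\section{Problem setting}

Throughout, $M$ is a connected oriented manifold of dimension $m\geq2$.

\subsection{Tensor fields}
We identify $gl(m,\R)$ with the linear vector fields, with basis $E_{ij}=x_i\p_j$. The fibre $V$ of an irreducible weighted tensor bundle is a finite dimensional module generated by a vector $v$ such that
\[E_{ij}v=0\quad(i<j),\qquad E_{ii}v=\lambda_iv.\]
Its highest weight $\lambda\in\R^m$ is \emph{dominant}: $\lambda_i-\lambda_{i+1}\in\N=\{0,1,\dots\}$. We write $\V(M)$ for the space of sections. In a chart, the Lie derivative is
\begin{equation}\label{lie}
L_{g\p_k}(f\otimes u)=g\,\p_kf\otimes u+\sum_if\,\p_ig\otimes E_{ik}u\qquad(u\in V).
\end{equation}

The $p$-forms correspond to the module $\Lambda^p$ of highest weight $(1,\dots,1,0,\dots,0)$, with $p$ ones. The symmetric covariant $k$-tensors with values in $\delta$-densities correspond to $(\delta+k,\delta,\dots,\delta)$. We denote by $\Pi$ the module of highest weight $(2,0,\dots,0,-1)$. It consists of the divergence free quadratic vector fields, and its sections are the differences of projective classes of torsion free connections.

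\subsection{Differential operators and cocycles}
Let $V$ and $W$ be irreducible, with highest weights $\lambda$ and $\mu$. We set
\[\nu=\mu-\lambda,\qquad r=\nu_1+\dots+\nu_m,\]
and call $r$ the \emph{degree} of the pair $(V,W)$.

A \emph{cocycle} with values in the space $\D(\V(M),\W(M))$ of linear differential operators is a bidifferential operator $(X,F)\mapsto\gamma(X)F$ such that
\[\gamma([X,Y])=[L_X,\gamma(Y)]-[L_Y,\gamma(X)].\]
It is \emph{trivial} if it is the coboundary $X\mapsto[L_X,D]$ of a differential operator $D$. Orders are required to be locally bounded. The space (\ref{H1}) is the quotient of the cocycles by the trivial ones.

We set $V^\dagger=V^*\otimes\Lambda^m$, of highest weight $(1-\lambda_m,\dots,1-\lambda_1)$. Taking formal adjoints identifies the problems for $(V,W)$ and for the \emph{adjoint pair} $(W^\dagger,V^\dagger)$. This operation reverses the order of the entries of $\nu$.

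\subsection{Natural operators}
Let $\Nat(V,W)$ be the space of differential operators over $\R^m$ that commute with all Lie derivatives. We will use the result of \cite{Rud,Ter,Kir}: this space is spanned by the identity if $V=W$, by $d$ if $(V,W)=(\Lambda^p,\Lambda^{p+1})$, and is zero otherwise.

\section{The flat case}

\subsection{Normalized cocycles}
We begin with a standard reduction, see \cite{Fuks}. Let $\vv_0$ be the algebra of polynomial vector fields that vanish at the origin, and $\vv_1$ the ideal of those whose linear part vanishes too. We set $T(V)=\R[x_1,\dots,x_m]\otimes V$, and denote by $\D_0$ the fibre at the origin of the bundle of differential operators.

\begin{defi}
A cocycle over $\R^m$ is \emph{normalized} if it vanishes on affine vector fields. The space $\E(V,W)$ is the quotient of the normalized cocycles by the coboundaries of affinely invariant operators.
\end{defi}

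\begin{prop}\label{local}
Over a convex neighbourhood $U$ of $0$, evaluation at $0$ gives isomorphisms
\[H^1\big(\Vect(U),\D(\V(U),\W(U))\big)\cong H^1(\vv_0,\D_0)\cong\Nat(V,W)\oplus\E(V,W),\]
where $D\in\Nat(V,W)$ corresponds to $X\mapsto\dv(X)D$. The formula $\gamma(X,F)=(\gamma(X)F)(0)$ identifies the normalized cocycles with the $gl(m,\R)$-equivariant maps $\vv_1\otimes T(V)\to W$ such that
\begin{equation}\label{coc}
\gamma([X,Y],F)=\gamma(X,L_YF)-\gamma(Y,L_XF).
\end{equation}
The trivial ones are the maps $(X,F)\mapsto D(L_XF)$, with $D:T(V)\to W$ equivariant.
\end{prop}

\begin{proof}
For a cocycle $\gamma$, the coefficients of $\sum_i\gamma(\p_i)dx_i$ are closed $1$-forms. By the Poincar\'e lemma we may subtract a coboundary and assume $\gamma(\p_i)=0$. The cocycle identity then says that $\gamma$ has constant coefficients, so that $\gamma$ is determined by the induced cocycle $\vv_0\to\D_0$. Conversely, such a cocycle extends by zero on the constant fields and then by translation invariance. Moreover, the coboundary of $D$ vanishes on constant fields exactly when $D$ has constant coefficients. This gives the first isomorphism.

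Now $\vv_0=gl(m,\R)\ltimes\vv_1$, and $gl(m,\R)$ acts semisimply on the cochains of finite order. The Hochschild--Serre theorem \cite{HS} gives
\[H^1(\vv_0,\D_0)=\big(H^1(gl(m,\R))\otimes\D_0^{\vv_0}\big)\oplus H^1(\vv_1,\D_0)^{gl(m,\R)}.\]
The space $H^1(gl(m,\R))$ is spanned by the trace. Since $X\in\vv_1$ acts on $\D_0$ by $D\mapsto-D\circ L_X$, the cocycles and coboundaries of the second summand are as stated.
\end{proof}

By equivariance under the Euler field, $\gamma(X,F)$ vanishes on homogeneous arguments unless their polynomial degrees add up to $r+1$. Hence $\E(V,W)=0$ unless $r$ is a positive integer. In the same way, an affinely invariant operator is homogeneous of order $r$. All of this also holds for $m=1$ and for direct sums of irreducible modules.

\begin{lem}\label{gen}
{\rm(a)} For $m\geq2$, the quadratic vector fields generate $\vv_1$.

{\rm(b)} Let $m\geq1$, $r\geq2$, and let $K$ be any $gl(m,\R)$-module. Every element of $T(K)$ of polynomial degree $r$ is a sum of terms $L_XF$ with $X\in\vv_1$ and $F\in T(K)$. In particular, an affinely invariant operator of order $r$ is determined by its coboundary.
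\end{lem}

\begin{proof}
For $j\geq2$, the fields of degree $j+1$ form the sum of two inequivalent irreducible modules, one of which is the kernel of the divergence. They are therefore generated, as a module, by the brackets of $x_1^2\p_1$ with $x_1^j\p_2$ and with $x_1^{j-1}x_2\p_2$. This proves (a). For (b), we have in any linear coordinates
\[3L_{x_1^2\p_1}(x_1^{r-1}\otimes u)-2L_{x_1^3\p_1}(x_1^{r-2}\otimes u)=(r+1)\,x_1^r\otimes u,\]
and the powers of linear forms span the polynomials of degree $r$.
\end{proof}

\subsection{Cocycles of degree one}

\begin{prop}\label{one}
Let $r=1$. If $(V,W)=(\Lambda^p,\Lambda^{p+1})$, then $\E(V,W)$ has dimension one and is spanned by $\gamma(X)\omega=d(\dv X)\wedge\omega$. Otherwise its dimension is the multiplicity of $W$ in $\Pi\otimes V$.
\end{prop}

\begin{proof}
Condition (\ref{coc}) is empty, and the quadratic fields form the module $\Pi\oplus\Lambda^1$. So the normalized cocycles are the equivariant maps $(\Pi\oplus\Lambda^1)\otimes V\to W$. The trivial ones form a space isomorphic to $\mathrm{Hom}_{gl(m,\R)}(\Lambda^1\otimes V,W)/\Nat(V,W)$. For $(\Lambda^p,\Lambda^{p+1})$ this quotient is zero, and $W$ does not occur in $\Pi\otimes V$.
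\end{proof}

\subsection{The Schwarzian cocycles}
The adjoints of the following cocycles act on weighted symmetric contravariant tensors. They include the classes of degree two found in \cite{LO2}.

\begin{prop}\label{schw}
If $\lambda=(\delta+k,\delta,\dots,\delta)\neq0$ and $\nu=(2,0,\dots,0)$, then $\E(V,W)\neq0$.
\end{prop}

\begin{proof}
Realize $V$ and $W$ as the homogeneous polynomials of degree $k$ and $k+2$, on which linear fields act by $A\cdot P=A(P)+\delta\dv(A)P$. For $X$ quadratic, $Z$ cubic and $\ell$ a linear form, set
\[\gamma(X,\ell\otimes P)=X(\ell)P,\qquad\gamma(Z,1\otimes P)=Z(P)+\delta\dv(Z)P.\]
For $Y$ quadratic we have $L_Y(1\otimes P)=\sum_lx_l\otimes[\p_l,Y]\cdot P$. Thus (\ref{coc}) follows from the identity $\dv[X,Y]=X(\dv Y)-Y(\dv X)$.

Up to a scalar, the only equivariant map $T(V)\to W$ is given in degree two by $D(f\otimes P)=fP$, and
\[D(L_X(\ell\otimes P))=X(\ell)P+\ell\,\big(2X(P)+\delta\dv(X)P\big).\]
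Unless $k=\delta=0$, this is nonzero for some arguments with $X(\ell)=0$. Hence $\gamma$ is not trivial.
\end{proof}

On densities, $f\mapsto d(\dv X)\vee df$ is a normalized cocycle, since both sides of (\ref{coc}) vanish. Composing it with $d$, we obtain a cocycle of degree three on $(m-1)$-forms:
\begin{equation}\label{plus}
\gamma_+(X)\omega=d(\dv X)\vee df,\qquad\text{where }d\omega=f\,dx_1\wedge\dots\wedge dx_m.
\end{equation}
Its target has highest weight $(3,1,\dots,1)$.

\subsection{Restriction to a plane}
A normalized cocycle has constant coefficients. It can therefore be restricted to a coordinate subspace $\R^n$: we keep the vector fields tangent to $\R^n$, and we let fields and sections depend on these $n$ coordinates only. The result is a normalized cocycle over $\R^n$, for the restrictions of $V$ and $W$ to $gl(n,\R)$.

\begin{prop}\label{restr}
If $r\geq2$, a normalized cocycle whose restriction to the plane $(x_1,x_2)$ is trivial is itself trivial.
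\end{prop}

\begin{proof}
Let the restriction of $\gamma$ be the coboundary of an affinely invariant operator $D$ over $\R^2$. On functions of $x_1$, this operator is $A\,\p_1^r$ with $A\in\mathrm{Hom}(V,W)$. Its invariance gives $[E_{11},A]=rA$ and $[E_{12},A]=0$, and shows that $A$ determines $D$.

The restriction of $\gamma$ to the $x_1$-axis is the coboundary of $A\,\p_1^r$, and it commutes with the $E_{ij}$ for $i,j\geq2$. By lemma \ref{gen}(b), so does $A$. Thus $A$ is zero or a highest weight vector of weight $(r,0,\dots,0)$. It follows that $D$ is the restriction of an affinely invariant operator over $\R^m$.

After subtracting its coboundary, $\gamma$ restricts to zero. Consider the symbol of $\gamma$, that is, its value at $0$ on a field $e^{\langle\xi,x\rangle}X_0$ with $X_0$ constant and on sections $e^{\langle\eta,x\rangle}u$. It is an equivariant polynomial in $(X_0,\xi,\eta)$, which vanishes when all three arguments belong to the plane. A generic triple is equivalent to such a triple, so $\gamma=0$.
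\end{proof}

\subsection{The scalar equations}
We use the classical description of an equivariant map by its coefficient between highest weight vectors, as in \cite{PRV}. Let $w^*$ be a nonzero linear form on $W$ that vanishes on the weight spaces other than the highest one. For a normalized cocycle $\gamma$, we set
\[\gamma_k(g)=\big\langle w^*,\gamma\big(g\p_k,(x^\nu x_k/g)\otimes v\big)\big\rangle\]
for each monomial $g$ of degree at least two such that $x^\nu x_k/g$ is a polynomial.

We write $[k>l]$ for $1$ if $k>l$ and for $0$ otherwise. For monomials $g=x^p$ and $h=x^q$, we set
\begin{align*}
\Phi_{kl}(g,h)={}&\Big((\nu_l+1+\delta_{kl}-p_l)\big(1-\textstyle\sum_{i>l}q_i\big)+(\lambda_l-1)q_l\Big)\gamma_k(g)\\
&-p_l\sum_{i>l}q_i\,\gamma_k(gx_i/x_l)+[k>l]\,q_k\,\gamma_l(g).
\end{align*}
If $g$ and $h$ have degree at least two and $x^\nu x_kx_l/gh$ is a polynomial, the \emph{equation of the pair} $(g\p_k,h\p_l)$ is
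\begin{equation}\label{eq}
q_k\,\gamma_l(gh/x_k)-p_l\,\gamma_k(gh/x_l)=\Phi_{kl}(g,h)-\Phi_{lk}(h,g).
\end{equation}
A number that has not been defined always occurs in it with coefficient zero. Finally, if no entry of $\nu$ is negative, we set
\[\theta_k(x^p)=(\nu_k+1)\Big(1-\sum_{i>k}p_i\Big)+(\lambda_k-1)p_k.\]
Otherwise we set $\theta=0$.

\begin{prop}\label{scalar}
The numbers $\gamma_k(g)$ and the numbers $\theta_k(g)$ are solutions of (\ref{eq}). The cocycle $\gamma$ is trivial if and only if there is $t\in\R$ such that $\gamma_k(g)=t\,\theta_k(g)$ for all $k$ and all quadratic $g$. This equality then holds for all $g$.
\end{prop}

\begin{proof}
Let $\hat V$ be the Verma module of highest weight $\lambda$, and write $V=\hat V/K$. Call a linear form on a weight module \emph{extremal} if it is supported in weight $\mu$ and vanishes on the images of the $E_{il}$ for $i>l$. On a sum of finite dimensional irreducible modules, composition with $w^*$ identifies the equivariant maps to $W$ with the extremal forms.

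The module $\hat V$ is freely generated by $v$ over the algebra of the $E_{il}$, $i>l$. So an extremal form $\varphi$ on $\vv_1\otimes T(\hat V)$ is the same thing as an arbitrary family of numbers $\gamma_k(g)$. For $i>l$, it satisfies
\[\varphi(g\p_k,f\otimes E_{il}v)=-\varphi\big(x_i(\p_lg)\p_k-\delta_{ik}\,g\p_l,\ f\otimes v\big)-\varphi(g\p_k,\ x_i\p_lf\otimes v).\]
Together with (\ref{lie}), this gives
\[\varphi\big(g\p_k,L_{h\p_l}(f\otimes v)\big)=\Phi_{kl}(g,h)\qquad\text{for }f=x^\nu x_kx_l/gh.\]
The difference of the two sides of (\ref{coc}) is again an extremal form, and it is enough to test it on the elements $F=f\otimes v$. Hence the equations (\ref{eq}) are equivalent to (\ref{coc}) for $\varphi$.

In the same way, the extremal forms on $T(\hat V)$ are the multiples of the form $\hat D$ with $\hat D(x^\nu\otimes v)=1$, where $\hat D=0$ if $x^\nu$ is not a polynomial. The numbers of $(X,F)\mapsto\hat D(L_XF)$ are the $\theta_k(g)$. So $\theta$ is a solution, and a trivial cocycle gives a multiple of $\theta$.

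Conversely, suppose that $\gamma_k(g)=t\,\theta_k(g)$ for quadratic $g$. Then $\varphi(X,F)=t\hat D(L_XF)$ for quadratic $X$, and hence for all $X\in\vv_1$ by (\ref{coc}) and lemma \ref{gen}(a). For $r\geq2$, lemma \ref{gen}(b) shows that $t\hat D$ vanishes on $T(K)$. It therefore comes from an equivariant map $T(V)\to W$, and $\gamma$ is trivial. This is the only case in which we assert or use the converse: \emph{from now on, and in this proposition, $r\geq2$.}
\end{proof}

We may thus subtract a multiple of $\theta$ from a solution at any time. We call this \emph{normalizing} the solution.

\begin{rem}\label{exist}
The proof shows that a solution of (\ref{eq}) comes from a cocycle exactly when $\varphi$ vanishes on $\vv_1\otimes T(K)$. For $m=2$, the module $K$ is generated by $E_{21}^{\lambda_1-\lambda_2+1}v$, and the weights of $\vv_1\otimes\R[x_1,x_2]$ have entries at least $-1$. The condition is therefore automatic if $\lambda_1-\lambda_2>\nu_2$.
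\end{rem}

\section{Cocycles of degree at least three}

\subsection{The plane}

\begin{prop}\label{plane}
Let $m=2$ and $r\geq3$. Then $\E(V,W)=0$, except possibly for $\lambda=(1,0)$, $\mu=(3,1)$ and for the adjoint pair, where its dimension is at most one.
\end{prop}

\begin{proof}
Write $x,y$ for the coordinates and $\nu=(N,e-1)$. Passing to the adjoint pair if needed, we assume $N\geq e-1$. There are no unknowns unless $N$ and $e$ are integers and $e\geq0$. Set
\[\alpha_{ip}=\gamma_1(x^iy^p),\qquad\beta_{ip}=\gamma_2(x^iy^p).\]
The pair $(x^iy^p\p_y,x^jy^q\p_y)$, for $i+j\leq N$ and $p+q\leq e+1$, gives
\begin{equation}\label{A}
(q-p)\beta_{i+j,p+q-1}=(e+1-p-q+\lambda_2q)\beta_{ip}-(e+1-p-q+\lambda_2p)\beta_{jq}.
\end{equation}
The pair $(x^iy^p\p_y,x^j\p_x)$, for $i+j\leq N+1$ and $p\leq e$, gives
\begin{equation}\label{B}
-i\beta_{i+j-1,p}=(N+1-i-j+\lambda_1j)\beta_{ip}-(e-p+\lambda_2p)\alpha_{j0}.
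\end{equation}
The pair $(x^i\p_y,x^jy^q\p_x)$, for $i+j\leq N+1$ and $q\leq e$, gives
\begin{equation}\label{C}
\begin{split}
q\alpha_{i+j,q-1}-i\beta_{i+j-1,q}={}&\big((N+1-i)(1-q)+(\lambda_1-1)j\big)\beta_{i0}\\
&+q(\alpha_{i0}-i\beta_{i-1,1})-(e-q)\alpha_{jq}.
\end{split}
\end{equation}
The pair $(x^2\p_x,xy\p_x)$, for $e\geq2$, gives
\begin{equation}\label{Dd}
\alpha_{21}=(1-\lambda_1)\alpha_{20}+(N+1+2\lambda_1)\alpha_{11}.
\end{equation}
We refer to an instance of these equations by its two monomials.

\medskip\noindent\emph{The case $e=0$.}
Here $N\geq4$, and the only quadratic unknown is $\beta_{20}$. Suppose $\beta_{20}=1$. Equation (\ref{A}) for $(x^i,x^jy)$ reads $\beta_{i+j,0}=\lambda_2\beta_{i0}$, so that $\beta_{30}=\beta_{40}=\lambda_2=\lambda_2^2$. Equation (\ref{B}) for $(x^2,x^2)$ and $(x^2,x^3)$ gives
\[-2\lambda_2=N-3+2\lambda_1=N-4+3\lambda_1.\]
Hence $\lambda_1=1$ and $N=1-2\lambda_2\leq1$, a contradiction.

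\medskip\noindent\emph{A reduction for $e\geq1$.}
Now $N\geq2$. Since $\theta_2(x^2)=e$, we normalize by $\beta_{20}=0$. Equation (\ref{A}) for $(x^2,x^jy^q)$ becomes
\begin{equation}\label{A0}
q\beta_{j+2,q-1}=-(e+1-q)\beta_{jq}.
\end{equation}
In particular, $\beta_{ie}=0$ for $2\leq i\leq N$, and $2\beta_{21}=(1-e)\beta_{02}$. For $e\geq2$, equation (\ref{C}) for $(x^2,xy)$ and $(x^2,y^2)$ gives
\begin{equation}\label{C0}
\begin{split}
\alpha_{30}-2\beta_{21}&=\alpha_{20}-2\beta_{11}-(e-1)\alpha_{11},\\
2\alpha_{21}-2\beta_{12}&=2\alpha_{20}-4\beta_{11}-(e-2)\alpha_{02}.
\end{split}
\end{equation}
To prove that $\gamma$ is trivial, it is enough to show that $\alpha_{20}=\beta_{11}=0$ and, if $e\geq2$, that $\beta_{02}=\alpha_{30}=0$. Indeed, the remaining quadratic unknowns are $\alpha_{11}$ if $e\geq2$ and $\alpha_{02}$ if $e\geq3$. The first one vanishes by (\ref{C0}). Then $\alpha_{21}=0$ by (\ref{Dd}) and $\beta_{12}=0$ by (\ref{A}) for $(xy,y^2)$, so that the second one vanishes by (\ref{C0}) as well.

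\medskip\noindent\emph{The case $e\geq1$, $N\geq3$.}
We have $\beta_{30}=-e\beta_{11}$ by (\ref{A0}), and $2\beta_{30}=e\alpha_{20}$ by (\ref{B}) for $(x^2,x^2)$. Thus $\alpha_{20}=-2\beta_{11}$. Equation (\ref{B}) for $(x^2y^e,x^2)$ gives $\lambda_2\alpha_{20}=0$.

Suppose $\lambda_2=0$. For $i=1$, and also for $i=0$ if $e\geq2$, equation (\ref{B}) for $(x^iy^e,x^j)$ reads
\[(N+1-i-j+\lambda_1j)\beta_{ie}=0\qquad(j=2,3).\]
The two coefficients cannot both vanish, so $\beta_{ie}=0$. By (\ref{A0}) and the normalization, $\beta_{2,e-1}=\beta_{3,e-1}=0$. Then (\ref{B}) for $(x^2y^{e-1},x^2)$ gives $\alpha_{20}=0$.

Hence $\alpha_{20}=\beta_{11}=0$ for every $\lambda_2$. Let $e\geq2$. Equation (\ref{B}) for $(xy,x^2)$ gives $\beta_{21}=0$, so $\beta_{02}=0$. Then $\beta_{12}=0$ by (\ref{A}) for $(xy,y^2)$, and $\beta_{31}=0$ by (\ref{A0}). Equation (\ref{B}) for $(xy,x^3)$ and $(y^2,x^3)$ gives
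\[(e-1+\lambda_2)\alpha_{30}=(e-2+2\lambda_2)\alpha_{30}=0,\]
so that $\alpha_{30}=0$, and $\gamma$ is trivial.

\medskip\noindent\emph{The case $N=2$.}
Here $e$ is $2$ or $3$. Set $\tau_p=e-p+\lambda_2p$. For $2\leq p\leq e$, equation (\ref{B}) for $(y^p,x^2)$ and $(y^p,x^3)$ gives
\begin{equation}\label{tau}
(1+2\lambda_1)\beta_{0p}=\tau_p\alpha_{20},\qquad3\lambda_1\beta_{0p}=\tau_p\alpha_{30}.
\end{equation}
So $\beta_{0p}=t\tau_p$ with $t=\alpha_{20}-\frac23\alpha_{30}$. Equation (\ref{A}) for $(x^2y,y^2)$ is
\[\beta_{22}=(e-2+2\lambda_2)\beta_{21}-(e-2+\lambda_2)\beta_{02}.\]
By (\ref{A0}), it becomes $\lambda_2^2t=0$ if $e=2$, and $(3\lambda_2^2+3\lambda_2+1)t=0$ if $e=3$. As $\lambda_2$ is real, in both cases the $\beta_{0p}$ vanish, and so does $\beta_{21}$. Comparing (\ref{C}) for $(x^2,xy^e)$ and for $(x^3,y^e)$, we get
\[\alpha_{30}=\alpha_{20}-2\beta_{11}.\]
If some $\tau_p$ is nonzero, then $\alpha_{20}=\alpha_{30}=0$ by (\ref{tau}). Hence $\beta_{11}=0$, and $\gamma$ is trivial.

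Otherwise $e=2$ and $\lambda_2=0$. Then $\beta_{12}=0$ by (\ref{A}) for $(xy,y^2)$, and (\ref{C0}) gives $\alpha_{11}=0$ and $\alpha_{21}=\alpha_{20}-2\beta_{11}$. Equation (\ref{B}) for $(xy,x^2)$ gives $\alpha_{20}=2\lambda_1\beta_{11}$. So all quadratic unknowns are determined by $\beta_{11}$, and (\ref{Dd}) becomes $(\lambda_1^2-1)\beta_{11}=0$. By dominance, a nontrivial cocycle requires $\lambda=(1,0)$.
\end{proof}

\subsection{Arbitrary dimension}

\begin{prop}\label{three}
Let $r\geq3$. For $V=\Lambda^{m-1}$ and $\mu=(3,1,\dots,1)$, the space $\E(V,W)$ has dimension one and is spanned by $\gamma_+$. Apart from this pair and its adjoint, $\E(V,W)=0$.
\end{prop}

\begin{proof}
Let $V^a$ be the eigenspace of $E_{11}$ for the eigenvalue $a$. Over the $x_1$-axis, its sections are $a$-densities. The restriction of $\gamma_+$ to this axis is the cocycle $(g\p,f)\mapsto g''f''$ from $0$-densities to $3$-densities. It is not trivial, because the coboundary of $\p^3$ is proportional to $3g''f''+g'''f'$. This settles $m=2$. By proposition \ref{restr}, it also settles $r\geq4$ for all $m$.

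Let $r=3$ and $m\geq3$, and let $\gamma$ be nontrivial. Decompose $V$ and $W$ under $gl(2,\R)$. The class of the restriction of $\gamma$ to the plane is
\[[\gamma_+]\otimes A_++[\gamma_+^\dagger]\otimes A_-,\]
where $A_+$ and $A_-$ are maps between multiplicity spaces. They determine the class of $\gamma$, by proposition \ref{restr}. Passing to the adjoint pair if needed, we assume $A_+\neq0$.

Restrict further to the $x_1$-axis. The second term only contributes from $V^{-2}$ to $W^1$. So the component of the class from $V^0$ to $W^3$ is $[g''f'']\otimes Z$, where $Z:V^0\to W^3$ is given by $A_+$. More precisely, $Z$ vanishes on the components of $V$ of type other than $(1,0)$, and maps the lowest vectors of type $(1,0)$ to highest vectors of type $(3,1)$. Thus $Z\neq0$, and
\[ZE_{1j}=0,\qquad E_{1j}Z=0,\qquad ZE_{jj}=Z\]
for $j=2$. The restriction of $\gamma$ to the axis commutes with the algebra $gl(m-1,\R)$ of the other coordinates. Hence so does $Z$, and these relations hold for all $j\geq2$.

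The map $Z$ therefore factors through $V/\sum_{j\geq2}E_{1j}V$. This is an irreducible $gl(m-1,\R)$-module of highest weight $(\lambda_1,\dots,\lambda_{m-1})$, on which $E_{11}$ acts by $\lambda_m$. So $\lambda=(1,\dots,1,0)$, and the image of $Z$ is spanned by a highest weight vector of weight $(3,1,\dots,1)$. For this pair, $A_-=0$ and $A_+$ is a scalar.
\end{proof}

\section{Cocycles of degree two}

In this section $r=2$, until the statement of theorem \ref{flat}.

\subsection{Differential forms}

\begin{defi}
The pair $(V,W)$ is \emph{special} if $V=\Lambda^p$ with $p<m$, or if $W=\Lambda^p$ with $p>0$.
\end{defi}

The two conditions are exchanged by passing to the adjoint pair.

\begin{prop}\label{forms}
If $V=\Lambda^p$ with $p<m$, composition with $d$ is an isomorphism from $\E(\Lambda^{p+1},W)$ to $\E(\Lambda^p,W)$.
\end{prop}

\begin{proof}
Let $\Omega^q=T(\Lambda^q)$, and let $Z^q$ be the submodule of closed forms. For $Y$ one of these modules, set $\mathcal H^i(Y)=H^i(\vv_1,\mathrm{Hom}(Y,W))^{gl(m,\R)}$. For $0\leq q<m$, the sequence $0\to Z^q\to\Omega^q\to Z^{q+1}\to0$ gives an exact sequence
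\[\mathcal H^0(Z^q)\to\mathcal H^1(Z^{q+1})\to\E(\Lambda^q,W)\to\mathcal H^1(Z^q).\]
The Euler field acts on $W$ by $p+2$. For $Z^0=\R$, this gives $\mathcal H^0(Z^0)=0$, and also $\mathcal H^1(Z^0)=0$ by lemma \ref{gen}(a). For $1\leq q\leq p$, the space $\mathcal H^0(Z^q)$ embeds in $\Nat(\Lambda^{q-1},W)=0$. For $p\geq1$, the space $\mathcal H^1(Z^p)$ then embeds in $\E(\Lambda^{p-1},W)$, which vanishes by proposition \ref{three}.

Taking $q=p$, we obtain $\E(\Lambda^p,W)\cong\mathcal H^1(Z^{p+1})$. The modules $Z^{p+1}$ and $\Omega^{p+1}$ have the same equivariant $1$-cochains, since these only involve constant forms, and all of them are cocycles. They have the same coboundaries, by complete reducibility under $gl(m,\R)$.
\end{proof}

\subsection{A remark on the equations}
All the equations (\ref{eq}) now involve two quadratic monomials, and we have
\[\Phi_{kl}(g,h)=q_l\Big(\lambda_l-\sum_{i>l}q_i\Big)\gamma_k(g)-p_l\sum_{i>l}q_i\,\gamma_k(gx_i/x_l)+[k>l]\,q_k\,\gamma_l(g).\]
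We write $B_k=\gamma_k(x^\nu x_k)$ for the cubic unknowns, and $(e_a)$ for the standard basis of $\R^m$. There are no unknowns unless $\nu=2e_a$, or $\nu=e_a+e_b$, or $\nu$ has one entry $-1$ and its other entries in $\N$.

\begin{lem}\label{free}
Consider a solution of (\ref{eq}) and an index $l$ such that $\nu_l=0$ and $\gamma_l=0$. Then
\[(\lambda_l-[i>l])\,\gamma_k(x^\nu x_k/x_i)=0\]
for every quadratic unknown with $k\neq l$. In particular, if these unknowns are not all zero, then $\lambda_l=\mu_l\in\{0,1\}$.
\end{lem}

\begin{proof}
This is the equation of the pair $((x^\nu x_k/x_i)\p_k,\ x_ix_l\p_l)$.
\end{proof}

\subsection{The weights $2e_a$}

\begin{prop}\label{double}
Let $\nu=2e_a$ with $a<m$, and suppose that the pair is not special. If $\E(V,W)\neq0$, then $a=1$, $\lambda_2=\dots=\lambda_m$ and $\dim\E(V,W)=1$.
\end{prop}

\begin{proof}
Set $x=x_a$ and $s=\gamma_a(x^2)$. For $l\neq a$, set $t_l=\gamma_l(x^2)$, $u_l=\gamma_l(xx_l)$ and $\epsilon_l=[a>l]$. For distinct indices $k,l$ different from $a$, we have the following equations.
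\[\begin{array}{lll}
\mathrm{(a)}&(x^2\p_l,x_l^2\p_l)&B_l=\lambda_lt_l+2\epsilon_lu_l,\\
\mathrm{(b)}&(x^2\p_a,xx_l\p_l)&B_l=(\lambda_l-\epsilon_l)s+\epsilon_lt_l-2\lambda_au_l,\\
\mathrm{(c)}&(x^2\p_k,x_kx_l\p_l)&B_l=\lambda_lt_k+[k>l](t_l-t_k)+2\epsilon_ku_l,\\
\mathrm{(d)}&(xx_k\p_k,xx_l\p_l)&(\lambda_l-\epsilon_l)u_k=(\lambda_k-\epsilon_k)u_l,\\
\mathrm{(e)}&(xx_l\p_k,xx_k\p_l),\ l<k\quad&B_l-B_k=u_l-u_k+\epsilon_kt_l-\epsilon_lt_k,\\
\mathrm{(f)}&(x^2\p_l,xx_l\p_a)&B_a=2B_l-2u_l+(\lambda_a-1+\epsilon_l)t_l+(1+\epsilon_l)s.
\end{array}\]
Note that $\theta_l(x^2)=1-2\epsilon_l$.

Suppose $a>1$. Choose $l<a<k$ and normalize by $t_l=t_k$. Equations (a) and (c) give $u_l=u_k=0$. Then (e) gives $(\lambda_l-\lambda_k+1)t_l=0$, so $t_l=t_k=0$, and (f) gives $s=B_a=2s$. Thus the original $\gamma_a$, $\gamma_k$ and $\gamma_l$ agree with a multiple of $\theta$. The factor is the original $t_k=-t_l$, so it does not depend on $k$ or $l$. Hence $\gamma$ is trivial.

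Suppose $a=1$. For $1<l<k$, equations (a), (c), (e) and (f) show that $t_l-t_k$ is annihilated by $\lambda_l-1$, by $\lambda_k$ and by $\lambda_1-1$. If the $t_l$ were not all equal, every index $l>1$ would belong to a couple with different values, and the pair $(V,W)$ would be special. So we can normalize by $t_l=0$ for all $l$. Then $B_l=0$, and the $u_l$ have a common value $u$ by (e). Equations (b) and (d) become
\[\lambda_ls=2\lambda_1u,\qquad(\lambda_l-\lambda_k)u=0.\]
If $(s,u)\neq0$, they force $\lambda_2=\dots=\lambda_m$. Since $\lambda\neq0$, they leave at most one parameter.
\end{proof}

\subsection{The weights $e_a+e_b$}

\begin{prop}\label{mixed}
Let $\nu=e_a+e_b$ with $a<b$, and suppose that the pair is not special. Then $\E(V,W)$ has dimension one if $m=2$, $\lambda_1+\lambda_2=0$ and $\lambda_1-\lambda_2\geq2$. It is zero otherwise.
\end{prop}

\begin{proof}
Set $x=x_a$, $y=x_b$, $s_a=\gamma_a(x^2)$, $s_b=\gamma_b(y^2)$ and $t_i=\gamma_i(xy)$. There are five equations involving only the indices $a$ and $b$:
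\[\begin{array}{lll}
\mathrm{(a)}&(xy\p_b,y^2\p_b)\quad&B_b=\lambda_b(2t_b-s_b),\\
\mathrm{(b)}&(x^2\p_a,xy\p_a)&B_a=2(\lambda_a+1)t_a-(\lambda_a-1)s_a,\\
\mathrm{(c)}&(y^2\p_b,x^2\p_a)&\lambda_as_b=\lambda_bs_a,\\
\mathrm{(d)}&(x^2\p_b,y^2\p_a)&B_a-B_b=s_a-2t_b,\\
\mathrm{(e)}&(xy\p_b,xy\p_a)&B_a-B_b=(\lambda_a-1)t_b-s_b+(1-\lambda_b)t_a.
\end{array}\]

\medskip\noindent\emph{The case $m=2$.}
For $\theta$ we have $(s_a,s_b)=2\lambda\neq0$. By (c), we can normalize by $s_a=s_b=0$. Then (a) and (b) determine $B_a$ and $B_b$, and the remaining equations are equivalent to
\[(\lambda_1-\lambda_2+2)(t_a+t_b)=0,\qquad(\lambda_1+\lambda_2)(t_a-t_b)=0.\]
There is a nonzero solution exactly when $\lambda_1+\lambda_2=0$, and it is given by $t_a=-t_b$. If $\lambda_1-\lambda_2\geq2$, it comes from a cocycle by remark \ref{exist}. If $\lambda_1-\lambda_2=1$, a cocycle must satisfy
\[0=\varphi(x^2\p_y,x\otimes E_{21}^2v)=2(s_b-s_a)+4(t_b-t_a).\]
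This relation holds for $\theta$ and fails for our solution, so $\E(V,W)=0$.

\medskip\noindent\emph{The case $m=3$.}
Let $l$ be the third index. Set $z=x_l$, $u=\gamma_l(xz)$ and $u'=\gamma_l(yz)$. Passing to the adjoint pair if needed, we assume $l>a$.

Suppose first that $a<l<b$. We have
\[\begin{array}{ll}
(x^2\p_l,yz\p_a)\quad&B_a=2B_l+s_a-2t_l-2u,\\
(y^2\p_l,xz\p_b)&B_b=2B_l+2t_b-2u,\\
(xz\p_l,yz\p_l)&(\lambda_l-1)u=\lambda_lu'+t_l,\\
(xy\p_l,z^2\p_l)&B_l=\lambda_lt_l+u'.
\end{array}\]
The first two equations and (d) give $t_l=0$. For $\theta$ we have $(u,u')=(\lambda_l,\lambda_l-1)$, so the last two allow us to normalize by $\gamma_l=0$. The pairs $(xy\p_l,xz\p_a)$ and $(xy\p_l,yz\p_b)$ then give $B_a=2t_a$ and $B_b=s_b$. Hence $s_a=2t_a$ and $s_b=2t_b$. By lemma \ref{free}, $\lambda_l$ annihilates $t_a$ and $s_b$, while $\lambda_l-1$ annihilates $s_a$ and $t_b$. So all of them vanish.

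Suppose next that $l>b$. Since $\theta_l(xy)=1$, we normalize by $t_l=0$. The pair $(xy\p_l,z^2\p_l)$ gives $B_l=0$, and then
\[\begin{array}{llll}
(x^2\p_l,yz\p_a)&B_a=s_a-2u,\qquad&(xz\p_l,yz\p_l)&\lambda_l(u-u')=0,\\
(y^2\p_l,xz\p_b)&B_b=s_b-2u',&(x^2\p_a,yz\p_l)&\lambda_ls_a=2\lambda_au',\\
(xy\p_l,xz\p_a)&B_a=t_a-u',&(xy\p_a,xz\p_l)&\lambda_lt_a=(\lambda_a-1)u-u',\\
(xy\p_l,yz\p_b)&B_b=t_b-u.
\end{array}\]
The left column and (d) give $t_b=u$, $B_b=0$ and $s_b=2u'$. So (a) reads $\lambda_b(u-u')=0$.

If $u\neq u'$, then $\lambda_b=\lambda_l=0$, the right column gives $\lambda_a\in\{0,1\}$, and the pair is special. So $u=u'$ and $t_a=s_a-u$. The right column now gives $(\lambda_a-\lambda_l+2)u=0$, whence $u=0$. Then $B_a=s_a=t_a$ is annihilated by $\lambda_l$, and by $\lambda_a+2$ in view of (b). It vanishes by dominance.

\medskip\noindent\emph{The case $m>3$.}
For $l\neq a,b$, restrict $\gamma$ to the coordinates $x_a,x_b,x_l$, and take its component between the $gl(3,\R)$-modules generated by the highest weight vectors. We obtain a cocycle $\gamma^{(l)}$ in dimension three, whose numbers are $\gamma_a$, $\gamma_b$ and $\gamma_l$.

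If every $\gamma^{(l)}$ is trivial, each of these triples is a multiple of $\theta$. The factors agree, because $\theta_b(xy)=\lambda_b+1$ and $\theta_b(y^2)=2\lambda_b$ are not both zero. So $\gamma$ is trivial.

Otherwise some $\gamma^{(l)}$ is nontrivial. Then $\gamma$ is nontrivial, and the pair of $\gamma^{(l)}$ is special. If another index $k$ had $\lambda_k\notin\{0,1\}$, then $\gamma^{(k)}$ would be trivial. We could normalize by $\gamma_k=0$, which contradicts lemma \ref{free}. Hence $\lambda_k=\mu_k\in\{0,1\}$ for all other indices, and $(V,W)$ is special, contrary to our assumption.
\end{proof}

\subsection{The weights with a negative entry}
Here $x^\nu x_k=x_ax_bx_c$, with $a\leq b\leq c$ all different from $k$. Passing to the adjoint pair if needed, we may assume $b<k$.

\begin{prop}\label{negative}
In this situation, if $m=2$, then $\E(V,W)$ has dimension one for $\lambda_1+\lambda_2=0$ and is zero otherwise. If $m\geq3$ and $\E(V,W)\neq0$, the pair is special.
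\end{prop}

\begin{proof}
The only unknowns are $B=B_k$ and $\sigma_i=\gamma_k(x_ax_bx_c/x_i)$ for $i\in\{a,b,c\}$. For $l\neq k$ and $gh=x_ax_bx_cx_l$, the equation of $(g\p_k,h\p_l)$ is
\begin{equation}\label{N1}
p_l\Big(B-\sum_{i>l}q_i\gamma_k(gx_i/x_l)-[l>k]\gamma_k(h)\Big)+q_l\Big(\lambda_l-\sum_{i>l}q_i\Big)\gamma_k(g)=0.
\end{equation}
For $g=x_ax_bx_c/x_i$, the equation of $(g\p_k,x_ix_k\p_k)$ is
\begin{equation}\label{N2}
B=(\lambda_k-[i>k])\sigma_i+\sum_{j>k}p_j\gamma_k(x_ix_j).
\end{equation}
Assume that the $\sigma_i$ are not all zero. By lemma \ref{free}, $\lambda_l\in\{0,1\}$ for $l\notin\{a,b,c,k\}$. By dominance, the pair is therefore special as soon as $c<k$, $\lambda_k=0$ and $\lambda_a\in\{0,1\}$. We distinguish four cases, and refer to an instance of (\ref{N1}) by $(g,h)$.

\medskip\noindent\emph{The case $k<c$.}
Equation (\ref{N1}) with $l=c$ and equation (\ref{N2}) give
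\[\lambda_c\sigma_c=0,\qquad B=\sigma_c=\sigma_b-\lambda_c\sigma_a=\sigma_a-\lambda_c\sigma_b,\qquad B=(\lambda_k-1)\sigma_c=\lambda_k\sigma_a+\sigma_b.\]
If $B\neq0$, then $\lambda_c=0$, every $\sigma_i$ equals $B$, and $\lambda_k$ is both $2$ and $0$. So $B=\sigma_c=0$. The instance $(x_b^2,x_ax_c)$ gives $\sigma_a=0$, and then $\sigma_b=0$. This case does not occur.

\medskip\noindent\emph{The case $b<c<k$.}
The instance $(x_c^2,x_ax_b)$ gives $B=0$, so that $\lambda_k=0$ by (\ref{N2}). Now take $l=a$. For $h=x_a^2$ we get $\lambda_a\sigma_a=0$. For $h=x_ax_i$ with $i>a$, we get $(\lambda_a-1)\sigma_i=p_a\sigma_a$. Hence $\lambda_a\in\{0,1\}$, and the pair is special.

\medskip\noindent\emph{The case $a<b=c<k$.}
The instances $(x_a^2,x_c^2)$ and $(x_ax_c,x_c^2)$, together with (\ref{N2}), give
\[B=2\sigma_c=-2\lambda_c\sigma_c=\lambda_k\sigma_c.\]
Since $\lambda_c\geq\lambda_k$, we have $B=\sigma_c=0$. The instance $(x_ax_c,x_ax_c)$ then gives $\sigma_a=0$. This case does not occur.

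\medskip\noindent\emph{The case $a=b=c<k$.}
The instance $(x_a^2,x_a^2)$ and equation (\ref{N2}) give
\[B=-\lambda_a\sigma_a=\lambda_k\sigma_a.\]
For $m=2$, this is the only possible case and these are all the equations. The statement then follows from remark \ref{exist}. For $m\geq3$, take a third index $l$. The instance $(x_ax_l,x_a^2)$ gives $B=(2[a>l]+[l>k])\sigma_a$. Thus $\lambda_k\geq0\geq\lambda_a$. Both vanish by dominance, and the pair is special.
\end{proof}

\subsection{The classification}

\begin{thm}\label{flat}
Let $m\geq2$, and let $V$ and $W$ be irreducible. If $r=1$, the space $\E(V,W)$ is given by proposition \ref{one}. If $r\neq1$, it has dimension at most one, and it is nonzero exactly when $(V,W)$ or its adjoint pair is in the following list.
\begin{itemize}
\item[(i)] $\lambda=(\delta+k,\delta,\dots,\delta)$ and $\mu=(\delta+k+2,\delta,\dots,\delta)$, with $\delta\in\R$ and $k\in\N$.
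\item[(ii)] $V=\Lambda^p$ with $0\leq p<m$, and $W$ is a component of $(\Pi\otimes\Lambda^{p+1})\oplus\Lambda^{p+2}$.
\item[(iii)] $m=2$, $\lambda_1+\lambda_2=0$ and $\nu=(3-i,i-1)$, where $i$ is an integer such that $0\leq i\leq\min(4,\lambda_1-\lambda_2)$.
\item[(iv)] $V=\Lambda^{m-1}$ and $\mu=(3,1,\dots,1)$.
\end{itemize}
The degree is two in the first three cases and three in the last one.
\end{thm}

\begin{proof}
For $r\geq3$, this is proposition \ref{three}. Let $r=2$. For $V=\Lambda^p$ with $p<m$, propositions \ref{forms} and \ref{one} give (ii), and the module in (ii) is multiplicity free by Pieri's rule. This settles the special pairs. For the other pairs, propositions \ref{double}, \ref{mixed} and \ref{negative} give the bound on the dimension and show that the list is complete.

It remains to see that the pairs in (i) and (iii) carry a class. For (i), we use proposition \ref{schw} if $\lambda\neq0$, and (ii) if $\lambda=0$. In (iii), the values $i=0$ and $i=2$ are given by propositions \ref{negative} and \ref{mixed}, and $i=1$ belongs to (i). The pairs with $i=3$ and $i=4$ are adjoint to pairs with $i=1$ and $i=0$.
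\end{proof}

\begin{rem}
For $i=0$, the cocycle in (iii) has a simple formula. Let $V$ consist of the polynomials of degree $k$ in $x,y$, with density weight $-k/2$. In the notation of proposition \ref{schw},
\[\gamma(X,\ell\otimes P)=\big(xX(y)-yX(x)\big)\ell P,\qquad\gamma(Z,1\otimes P)=-\tfrac k2\big(xZ(y)-yZ(x)\big)P.\]
\end{rem}

\section{The case of an arbitrary manifold}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $M$ be a connected oriented manifold of dimension $m\geq2$, and let $V$ and $W$ be irreducible. Then
\[H^1\big(\Vect(M),\D(\V(M),\W(M))\big)\cong\E(V,W)\ \oplus\ \Nat(V,W)\otimes\big(\R\oplus H^1_{dR}(M)\big),\]
where $\E(V,W)$ is given by theorem \ref{flat}. In particular, this space vanishes unless $r\in\{0,1,2,3\}$.
\end{thm}

\begin{proof}
The differential cochains form a complex of fine sheaves. Its cohomology sheaf in degree zero is the constant sheaf $\Nat=\Nat(V,W)$. By proposition \ref{local}, the cohomology sheaf in degree one is constant in each chart, with fibre $H^1(\vv_0,\D_0)=\Nat\oplus\E$. A change of oriented chart acts on this fibre through a connected group of jets, which acts trivially on the cohomology of its Lie algebra. So this sheaf is constant too. The hypercohomology spectral sequence gives an exact sequence
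\[0\to H^1(M,\Nat)\to H^1\big(\Vect(M),\D(\V(M),\W(M))\big)\to\Nat\oplus\E\to H^2(M,\Nat).\]
It remains to show that the last map vanishes when $\Nat\neq0$. If $V=W$, the local classes are spanned by $\dv(X)\,\mathrm{Id}$. If $(V,W)=(\Lambda^p,\Lambda^{p+1})$, they are spanned by $\dv(X)\,d\omega$ and $d(\dv X)\wedge\omega$. A volume form on $M$ defines all these cocycles globally.
\end{proof}

\subsection{Modules of differential operators}
Let $\D^k$ and $\D'^k$ be the spaces of operators of order at most $k$ associated with two pairs of irreducible bundles of the same degree.

\begin{cor}
Let $\Psi:\D^k\to\D'^k$ be a differential operator that preserves the filtration by the order. Suppose that $[L_X,\Psi]$ lowers the order by at least four for every vector field $X$. Then there is a $\Vect(M)$-equivariant map $\Psi'$ such that $\Psi'-\Psi$ lowers the order by at least four.
\end{cor}

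\begin{proof}
Suppose that $[L_X,\Psi]$ lowers the order by at least $r\geq4$. The induced maps from the symbols of degree $j$ to those of degree $j-r$ are cocycles, whose components have degree $r$. By theorem \ref{main}, they are coboundaries of operators between symbols. Lift these operators by means of any symbol calculus and subtract them from $\Psi$. This replaces $r$ by $r+1$, and the process stops when $r>k$.
\end{proof}

\subsection{Schwarzian derivatives}
The Casimir operator of $sl(m+1,\R)$ acts on $\V(\R^m)$ by a scalar $\alpha_V$, computed in \cite{MR}. Following that paper, we call a class of $\E(V,W)$ non-critical if $\alpha_V\neq\alpha_W$. We also need the projective normal coordinates of O.~Veblen and J.~M.~Thomas \cite{VT}: a projective class of torsion free connections naturally determines charts centred at each point, up to linear fractional transformations.

\begin{cor}
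For every non-critical class of $\E(V,W)$, a projective class of connections on $M$ naturally determines a $1$-cocycle on the group of orientation preserving diffeomorphisms, with values in $\D(\V(M),\W(M))$. This cocycle vanishes on projective transformations, and its derivative represents the given class.
\end{cor}

\begin{proof}
A normalized representative $\gamma$ defines a triangular action of vector fields on $\V(\R^m)\oplus\W(\R^m)$. As in \cite{MR}, consider its Casimir operator, with diagonal entries $\alpha_V,\alpha_W$ and off-diagonal entry $D$. Since it commutes with the action of $sl(m+1,\R)$, we have
\[(\alpha_W-\alpha_V)\gamma(X)=[L_X,D]\qquad\text{for }X\in sl(m+1,\R).\]
We may thus assume that $\gamma$ vanishes on $sl(m+1,\R)$.

The formula $A\mapsto X\cdot A+\gamma(X)$ defines an affine action of $\vv_0$ on the operators of order less than $r$ in $\D_0$. The group of orientation preserving $(r+1)$-jets is the semi-direct product of $GL^+(m,\R)$ and of a simply connected nilpotent group, so the action integrates to it. We obtain a natural affine bundle over $M$, modelled on the differential operators of order less than $r$.

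The linear fractional transformations fix $A=0$. Hence the projective normal coordinates single out a section $S$ of this bundle. The map $\phi\mapsto\phi\cdot S-S$ is a cocycle which vanishes on projective transformations. For a field $X$ vanishing at the centre of a normal chart, the value of $L_XS$ at that point is $\gamma(X)$. By proposition \ref{local}, the cocycle $X\mapsto L_XS$ represents the given class.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} S.~Bouarroudj. Projective and conformal Schwarzian derivatives and cohomology of Lie algebras vector fields related to differential operators. \emph{Int. J. Geom. Methods Mod. Phys.}, 3:667--696, 2006.

\bibitem{BO1} S.~Bouarroudj and V.~Ovsienko. Three cocycles on $\mathrm{Diff}(S^1)$ generalizing the Schwarzian derivative. \emph{Internat. Math. Res. Notices}, (1):25--39, 1998.

\bibitem{BO2} S.~Bouarroudj and V.~Ovsienko. Schwarzian derivative related to modules of differential operators on a locally projective manifold. arXiv:math/9808006.

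\bibitem{CS} A.~\v Cap and J.~\v Silhan. Equivariant quantizations for AHS-structures. \emph{Adv. Math.}, 224:1717--1734, 2010.

\bibitem{DO} C.~Duval and V.~Ovsienko. Space of second order linear differential operators as a module over the Lie algebra of vector fields. \emph{Adv. Math.}, 132:316--333, 1997.

\bibitem{FF} B.~L.~Feigin and D.~B.~Fuchs. Homology of the Lie algebra of vector fields on the line. \emph{Funct. Anal. Appl.}, 14:201--212, 1980.

\bibitem{Fuks} D.~B.~Fuks. \emph{Cohomology of infinite-dimensional Lie algebras}. Consultants Bureau, New York, 1986.

\bibitem{Han} S.~Hansoul. Existence of natural and projectively equivariant quantizations. \emph{Adv. Math.}, 214:832--864, 2007.

\bibitem{HS} G.~Hochschild and J.-P.~Serre. Cohomology of Lie algebras. \emph{Ann. of Math.}, 57:591--603, 1953.

\bibitem{Kir} A.~A.~Kirillov. Invariant operators on geometric quantities. \emph{J. Soviet Math.}, 18:1--21, 1982.

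\bibitem{LMT} P.~Lecomte, P.~Mathonet and E.~Tousset. Comparison of some modules of the Lie algebra of vector fields. \emph{Indag. Math.}, 7:461--471, 1996.

\bibitem{LO} P.~Lecomte and V.~Ovsienko. Projectively equivariant symbol calculus. \emph{Lett. Math. Phys.}, 49:173--196, 1999.

\bibitem{LO2} P.~Lecomte and V.~Ovsienko. Cohomology of the vector fields Lie algebra and modules of differential operators on a smooth manifold. \emph{Compositio Math.}, 124:95--110, 2000.

\bibitem{MR} P.~Mathonet and F.~Radoux. Cartan connections and natural and projectively equivariant quantizations. arXiv:math/0606556.

\bibitem{Mic} J.-P.~Michel. Conformally equivariant quantization -- a complete classification. \emph{SIGMA}, 8:022, 2012.

\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan. Representations of complex semi-simple Lie groups and Lie algebras. \emph{Ann. of Math.}, 85:383--429, 1967.

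\bibitem{Rud} A.~N.~Rudakov. Irreducible representations of infinite-dimensional Lie algebras of Cartan type. \emph{Math. USSR Izv.}, 8:836--866, 1974.

\bibitem{Ter} C.-L.~Terng. Natural vector bundles and natural differential operators. \emph{Amer. J. Math.}, 100:775--828, 1978.

\bibitem{VT} O.~Veblen and J.~M.~Thomas. Projective normal co\"ordinates for the geometry of paths. \emph{Proc. Nat. Acad. Sci. USA}, 11:204--207, 1925.

\end{thebibliography}

\end{document}
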